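# Strong factorization and coherence for PLCW decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirillov proved that any two PLCW decompositions of a compact polyhedron are related by elementary subdivisions and their inverses. We strengthen this in two ways. In every dimension, any finite family of decompositions has a common refinement that is reached from each of them without inverse moves. In dimensions at most three, we determine all relations among the moves: they are generated by commutation, associativity and an interchange law. Thus Kirillov's connecting sequence is unique up to three explicit local relations. Relations of length at most six suffice, and six is optimal.

## 1. Introduction

### 1.1. Moves

Let $X$ be a compact polyhedron. A *decomposition* $K$ of $X$ is a PLCW decomposition in the sense of [Ki]. We regard it as a partition of $X$ into open cells, and we do not identify isotopic decompositions.

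Each open $k$-cell $c$ has a *characteristic map* $\varphi\colon U\to X$, a PL map from a PL $k$-ball taking $\operatorname{int}U$ bijectively onto $c$. Any two such maps differ by a PL homeomorphism of their domains [Ki, Theorem 3.4]. Call a subset of $\partial U$ *cellular* if it is a union of connected components of sets $\varphi^{-1}(c')$, $c'\in K$. These components are the open cells of Kirillov's pullback decomposition of $\partial U$. A cellular set remains cellular when cells other than $c$ are subdivided.

A *cut* of $U$ is an expression $U=U_+\cup U_-$, where $U_\pm$ are PL $k$-balls whose intersection is a PL $(k-1)$-ball $W$ lying in both boundaries. We call $W$ the *wall*. By Newman's theorem and coning, every such union of two balls is PL homeomorphic to the standard bisection of a cube [RS, Chapter 3].

If $\partial W$ is cellular, we may replace $c$ by the images of the interiors of $U_+$, $U_-$ and $W$. This is Kirillov's *elementary subdivision*, and the result is again a decomposition [Ki, Lemma 7.1]. We call it a *move*. A *chain* is a finite sequence of moves, with no inverses. If a chain leads from $K$ to $L$, then $L$ is a *descendant* of $K$.

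### 1.2. Previous results

Kirillov's main theorem [Ki, Theorem 8.1] says that the graph of decompositions of $X$ and moves between them is connected. It is still used in this form in topological field theory; see for example [RW]. Tham [Th, Theorem 3.18] gave a relative version for manifolds.

Inverse moves are known to be avoidable for more rigid kinds of complexes. For convex cell complexes this is classical, by cutting with hyperplanes (see [St]). For triangulations and stellar subdivisions it is the theorem of Adiprasito and Pak [AP]. Neither statement covers PLCW cells, which may be non-convex and glued to themselves.

Complete sets of relations are known for other systems of moves on surfaces, for example [BK]. I know of no earlier complete set of relations for Kirillov's moves in dimension two or higher.

### 1.3. New results

**Theorem A (strong factorization).** *Let $X$ have any dimension. Any decompositions $K_1,\dots,K_r$ of $X$ have a common descendant, which can be taken to be a rectilinear triangulation.*

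Thus the decompositions of $X$, ordered by descent, form a directed poset. In particular its order complex is contractible.

Next we describe three relations between chains. In (R2) and (R3), $\varphi\colon P\to X$ is any characteristic map of a cell whose domain is a convex polytope. Further, $H_1\ne H_2$ are hyperplanes meeting $\operatorname{int}P$, and both sets $H_j\cap\partial P$ are cellular.

* **(R1) Commutation.** Two moves on different cells of a decomposition can be made in either order.
* **(R2) Associativity.** If $H_1\cap H_2$ misses $\operatorname{int}P$, cutting along $H_1$ and then $H_2$ equals cutting along $H_2$ and then $H_1$.
* **(R3) Interchange.** If $H_1\cap H_2$ meets $\operatorname{int}P$, cut $P$ along $H_1$, then cut the new wall along $H_2$, then cut the two halves along $H_2$. This equals the same procedure with $H_1$ and $H_2$ exchanged.

All these moves are allowed, because the boundary of each wall is a union of old cells of $\partial P$ and cells already created. The relations are cycles of lengths $4$, $4$ and $8$.

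Let $\mathcal D$ be any nonempty set of decompositions of $X$ that is closed under moves. For example, $\mathcal D$ may consist of all decompositions, or of those in which prescribed subpolyhedra are subcomplexes. Let $\Gamma(\mathcal D)$ be the graph with vertex set $\mathcal D$ and the moves as edges. It is connected by Theorem A.

**Theorem B (coherence).**

1. *If $\dim X\le3$, attaching discs to $\Gamma(\mathcal D)$ along all instances of (R1)–(R3) gives a simply connected complex.*
2. *If $\dim X\le3$, so does attaching discs along all cycles of length at most six.*
3. *If $\dim X\ge2$, attaching discs along all cycles of length less than six does not.*

Suppose, as in a state-sum construction, that one assigns an object $Z(K)$ to each decomposition and an isomorphism to each move. For $\dim X\le 3$, part 1 says that the resulting isomorphisms $Z(K)\to Z(K')$ are independent of the sequence of moves if and only if (R1)–(R3) hold. The polyhedron $X$ need not be a manifold.

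Theorem A is a short consequence of a shellability theorem. The main work is in Theorem B, which rests on the following result. A *shear* of the simplex $\Delta^n\subset\mathbb R^n$ is a PL self-homeomorphism $h$ such that $h(x)-x\in\mathbb Ru$ for a fixed vector $u\neq0$ and all $x$.

**Theorem C.** *For $1\le n\le3$, shears generate the group of all PL self-homeomorphisms of $\Delta^n$.*

I do not determine the relations in dimensions four and higher. The proof of Theorem C uses Cerf's theorem on diffeomorphisms of $S^3$, whose analogue for $S^4$ is false according to the recent preprint [KPT].

### 1.4. Results used

Besides basic PL topology [RS], we use three theorems. For a rectilinear triangulation $T$ of a convex $n$-polytope, let $L(T)$ be the space of self-homeomorphisms that are affine on each simplex and fix the boundary pointwise. It is an open subset of $(\mathbb R^n)^m$, where $m$ is the number of interior vertices.

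* **Adiprasito–Benedetti [AB].** The second barycentric subdivision of any rectilinear triangulation of a convex polytope is shellable.
* **Bloch–Connelly–Henderson [BCH].** For $n=2$, the space $L(T)$ is homeomorphic to $\mathbb R^{2m}$. We need only that it is path connected.
* **Cerf [Ce].** Every orientation-preserving diffeomorphism of $S^3$ is isotopic to the identity. Equivalently, every compactly supported diffeomorphism of $\mathbb R^3$ is joined to the identity by a compactly supported smooth isotopy.

## 2. Proof of Theorem A

Suppose a characteristic map $\varphi\colon U\to X$ is simplicial for some triangulation of $U$ and a triangulation $T$ of $X$. Being injective on $\operatorname{int}U$, it is injective on each simplex. Hence the components of the preimage of an open simplex are open simplices. Also, $\varphi$ remains simplicial after barycentric subdivision of both sides.

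**Lemma 2.1.** *Let $c\in K$ have such a characteristic map, with $U$ shellable. Suppose the image of every open simplex of $\partial U$ is a cell of $K$. Then a chain of moves inside $c$ replaces $c$ by the open simplices of $T$ that it contains.*

*Proof.* Induct on $k=\dim c$, and then on the number of $k$-simplices of $U$. If there is only one, there is nothing to do.

In a shelling of $U$, each $k$-simplex after the first meets the union of its predecessors in a nonempty union of its facets. This is never its whole boundary, since that would contribute a nonzero class to $H_k(U)$. So the intersection is a shellable $(k-1)$-ball, and inductively every initial union is a PL ball.

Let $\sigma$ be the last simplex and $U'$ the union of the others. Then $U=U'\cup\sigma$ is a cut. The boundary of its wall $W$ is a subcomplex of $\partial U$, so it is cellular. Make this move. Apply the induction hypothesis first to $W$, and then to $U'$, whose boundary lies in $\partial U\cup W$. ∎

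Now choose a characteristic map with a cube as domain for every cell of every $K_i$. Together these form one PL map from a disjoint union of cubes to $X$. Choose rectilinear triangulations making it simplicial [RS, Theorem 2.14], and subdivide both sides barycentrically twice. Let $T$ be the resulting triangulation of $X$.

By [AB], all the cubes are now shellable. Apply Lemma 2.1 to the cells of $K_i$ in order of increasing dimension. This gives a chain from $K_i$ to $T$ for every $i$. ∎

## 3. Proof of Theorem C

The main step is the following.

**Proposition 3.1.** *Let $h$ be a PL homeomorphism of $\Delta^3$ fixing the boundary pointwise. For some triangulation $T$, the map $h$ lies in the path component of the identity in $L(T)$.*

The planar analogue is due to Ho [Ho], following Cairns. The link between $L(T)$ and smoothing goes back to Thom and Kuiper [Ku]. We smooth $h$ one skeleton at a time, in the spirit of Munkres [Mu], apply Cerf's theorem, and return to PL maps by Whitehead's secant approximation [Wh].

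### 3.1. Three lemmas

The first lemma is a case of the Hudson–Zeeman fragmentation of isotopies [HZ].

**Lemma 3.2.** *Let $S$ be a PL sphere or ball of positive dimension, with an open cover. Let $g$ be an orientation-preserving PL homeomorphism of $S$ fixing $\partial S$ pointwise. Then $g$ is a product of such homeomorphisms, each supported in a member of the cover.*

*Proof.* There is a PL isotopy $g_t$ from the identity to $g$, fixed on $\partial S$ [RS, Chapter 3]. PL homeomorphisms of compact polyhedra are bi-Lipschitz, so there are $a,b>0$ with
$$|g_t(x)-g_t(y)|\ge a|x-y|,\qquad |g_t(y)-g_{t'}(y)|\le b|t-t'|.$$
Let $\beta\colon S\to[0,1]$ be PL with Lipschitz constant less than $a/b$. Then $g^\beta(x)=g_{\beta(x)}(x)$ is PL and injective, and it fixes $\partial S$. Hence it is a homeomorphism.

Triangulate $S$ so that each closed vertex star lies in a member of the cover. Pass from $\beta=0$ to $\beta=1$ through simplexwise affine functions in $m$ rounds. In each round, raise the value at each vertex in turn by $1/m$. For large $m$ all these functions have small Lipschitz constant. For consecutive $\beta,\beta'$, the map $(g^\beta)^{-1}g^{\beta'}$ is supported in one star. The product of these maps is $g$. ∎

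Let $C\subset\mathbb R^3$ be a three-dimensional closed convex polyhedral cone, possibly all of $\mathbb R^3$. A *fan* on $C$ is a finite triangulation by simplicial cones. A *fan map* is a homeomorphism of $C$ that fixes $\partial C$ pointwise and is linear with positive determinant on each maximal cone of some fan.

**Lemma 3.3.** *Every fan map is joined to the identity by a path of fan maps, all linear on the cones of one fan.*

*Proof.* The maps with this property are closed under composition. Indeed, if $g_s$ joins $g$ to the identity, then $g_sk$ joins $gk$ to $k$ and is linear on a fixed fan.

Given a fan map $g$, we may continuously rescale the images of the generators of the interior rays by positive factors. This produces a path of fan maps.

Put $S=C\cap\partial[-1,1]^3$, a PL sphere or disc. Refine the fan so that each cone, and also its image, lies in the cone over a facet of the cube. After rescaling, $g$ is the cone on a PL homeomorphism of $S$.

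By Lemma 3.2, we may therefore assume that $g$ is supported in a three-dimensional pointed convex polyhedral cone $C'\subset C$ and fixes $\partial C'$. Refine the fan so that $C'$ is a union of its cones, and take a convex polygonal cross-section of $C'$. After rescaling again, $g|_{C'}$ is the cone on an element of $L(T')$, where $T'$ triangulates this polygon. Apply [BCH], take cones, and extend by the identity. ∎

The next lemma deals with edges. Write $\mathbb R^3=\mathbb Re_1\times\mathbb R^2$, and let $I$ be the identity. Let $\Omega\subset\mathbb R^2$ be either a closed sector of angle $\theta\le\pi$, or the whole plane, with $\theta=2\pi$. Divide $\Omega$ into sectors of angle less than $\pi$ by rays with unit vectors $r_1,\dots,r_m$. These are listed counterclockwise and include any boundary rays.

Let $\mathcal A$ be the space of continuous maps $A\colon\mathbb R\times\Omega\to\mathbb R^3$ such that:

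* $A$ is linear with positive determinant on each wedge $\mathbb R\times(\text{sector})$;
* $A$ is the identity on $\mathbb R\times\partial\Omega$;
* the dihedral angles of the image wedges sum to $\theta$.

**Lemma 3.4.** *There is a smooth homotopy $R_s\colon\mathcal A\to\mathcal A$, $0\le s\le1$, with*
$$R_0A=A,\qquad R_sI=I,\qquad (R_sA)e_1=Ae_1,$$
*such that $R_1A$ is linear. If $\Omega\ne\mathbb R^2$, then $R_1A=I$.*

*Proof.* Put $w=Ae_1$ and write $Ar_i=\alpha_iw+p_i$ with $p_i\perp w$. Let $\theta_i\in(0,\pi)$ be the oriented angles about $w$ between consecutive $p_i$. Then $A$ is determined by $w$, the direction of $p_1$, and the numbers $\alpha_i,|p_i|,\theta_i$.

Keep $w$ and the direction of $p_1$ fixed, and interpolate the numbers linearly to their values for $I$. This preserves positivity of the determinants, the angle sum, and the boundary condition. The final map sends $e_1$ to $w$ and is the restriction of a linear isometry $\mathbb R^2\to w^\perp$ on $\Omega$. If $\Omega\neq\mathbb R^2$, then $w=e_1$ and $p_1=r_1$, so the final map is $I$. ∎

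We also use the following observation.

(∗) *If two linear maps of $\mathbb R^3$ have positive determinant and agree on a plane, then all their convex combinations have positive determinant.*

Indeed, their difference has rank at most one, so the determinant is affine along the segment joining them.

### 3.2. Proof of Proposition 3.1

Write $\Delta=\Delta^3$. For a triangulation $T$ of $\Delta$, let $J(T)$ be the space of continuous maps $f\colon\Delta\to\mathbb R^3$ that fix $\partial\Delta$ pointwise and are smooth with positive Jacobian on each closed tetrahedron. We use the $C^2$ topology on each tetrahedron. Injectivity is not required. The derivative $D_xf$ is a piecewise linear map on the tangent cone of $\Delta$ at $x$.

We first join $h$ to the identity in some $J(T)$.

For each $\delta>0$ there is a smooth $\rho\colon[0,\infty)\to[0,1]$ with
$$\rho=1\text{ near }0,\qquad \rho=0\text{ on }[\delta,\infty),\qquad |r\rho'(r)|\le\delta.$$
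One takes a slowly varying function of $\log r$. In each of Steps 1–3, we choose a new, sufficiently small $\delta$ after the preceding steps have been fixed. The deformation parameter is $t\in[0,1]$.

**Step 0: the triangulation.** Let $h$ be affine on the simplices of $T_0$. At each vertex $v$ of $T_0$, the derivative $D_vh$ is a fan map. Choose a subdivision $T$ of $T_0$ whose fan at each such $v$ refines the fan given by Lemma 3.3.

We claim that at every vertex $v$ of $T$ there is a path $g_s$ from $g_0=D_vh$ to $g_1=I$ of the following kind. Each $g_s$ is continuous, is linear with positive determinant on the maximal cones of $T$ at $v$, and fixes the boundary of the tangent cone.

For vertices of $T_0$ this is Lemma 3.3. If $v$ lies in an open edge of $T_0$, then $D_vh\in\mathcal A$ because $h$ is a homeomorphism, and we use Lemma 3.4. If $v$ lies in an open triangle of $T_0$, use (∗) to deform one linear piece into the other, or into $I$ if the triangle lies in $\partial\Delta$. If $v$ lies in an open tetrahedron, $D_vh$ is already linear.

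In these last three cases we have reached $I$ when $v\in\partial\Delta$. Otherwise we have reached an element of $GL_3^+(\mathbb R)$, which we join to $I$. The paths lie in open subsets of finite-dimensional affine spaces, so we may take them to be smooth.

**Step 1: vertices.** In the $\delta$-ball about each vertex $v$ of $T$, put
$$f_t(v+x)=h(v)+g_{t\rho(|x|)}(x),$$
and put $f_t=h$ elsewhere. On each tetrahedron in this ball, the derivative is $g_{t\rho(|x|)}+O(\delta)$, uniformly in $t$ and $x$. For small $\delta$, this is therefore a path in $J(T)$. Its endpoint, now called $f$, is a translation near every vertex.

**Step 2: edges.** For an edge of $T$, choose orthonormal coordinates $(z,y)\in\mathbb R\times\mathbb R^2$ in which the edge lies on $y=0$. Put $A_z=D_{(z,0)}f$ along the open edge.

We have $A_z=I$ near both ends. The sum of the image dihedral angles is continuous in $z$ and constant modulo $2\pi$, so $A_z\in\mathcal A$ for all $z$. Near the edge put
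$$f_t(z,y)=f(z,y)+\bigl(R_{t\rho(|y|)}A_z-A_z\bigr)(0,y).$$

The correction vanishes for $z$ near the ends, for $|y|\ge\delta$, and on $\partial\Delta$. For small $\delta$ it is supported in the open star of the edge, and the supports for different edges are disjoint. Since $(R_sA_z-A_z)e_1=0$, on each tetrahedron in this region we have
$$Df_t=R_{t\rho(|y|)}A_z+O(\delta).$$
Thus we again get a path in $J(T)$. Along the edge, $Df_1=R_1A_z$. The endpoint, again called $f$, therefore satisfies:

(∗∗) *$D_xf$ is linear at every point $x$ of the $1$-skeleton, and it equals $I$ if moreover $x\in\partial\Delta$.*

**Step 3: the boundary.** Let $x\in\partial\Delta$, and take the derivative of $f$ at $x$ on any incident tetrahedron. Its convex combinations with $I$ have positive determinant: use (∗∗) on the $1$-skeleton and (∗) on open triangles. By compactness, these determinants have a positive lower bound for all $x$ in a neighbourhood of $\partial\Delta$.

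Let $\lambda_0,\dots,\lambda_3$ be the barycentric coordinates of $\Delta$, and put
$$\chi=\prod_i\bigl(1-\rho(\lambda_i)\bigr),\qquad f_t=\mathrm{id}+(1-t+t\chi)(f-\mathrm{id}).$$
This changes $f$ only where some $\lambda_i<\delta$. Since $f$ is Lipschitz and fixes the boundary, $|f(x)-x|=O(\lambda_i(x))$ for each $i$. Hence $|f-\mathrm{id}|\,|\nabla\chi|=O(\delta)$.

So $Df_t$ is a convex combination of $I$ and $Df$, up to an error $O(\delta)$, and $f_t\in J(T)$ for small $\delta$. The endpoint, again called $f$, is the identity near $\partial\Delta$. It still satisfies (∗∗), because $\chi$ is smooth.

**Step 4: smoothing.** Extend $f$ by the identity to $\mathbb R^3$. By (∗) and (∗∗), at each point the convex hull of the derivatives from the incident tetrahedra lies in $GL_3^+(\mathbb R)$. By continuity and compactness, there is $\varepsilon>0$ such that, for each ball of radius $\varepsilon$, all derivatives of $f$ on that ball lie in one compact convex subset of $GL_3^+(\mathbb R)$.

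Let $\tilde f$ be the convolution of $f$ with an even, nonnegative smooth function of integral one supported in the $\varepsilon$-ball. For small $\varepsilon$, the map $\tilde f$ is the identity near $\partial\Delta$ and outside $\Delta$. Its derivative at $x$ is an average of derivatives of $f$ on the $\varepsilon$-ball about $x$. Hence the straight path from $f$ to $\tilde f$ lies in $J(T)$.

The map $\tilde f$ is a proper local diffeomorphism of $\mathbb R^3$, hence a diffeomorphism. It has compact support in $\operatorname{int}\Delta$, which is diffeomorphic to $\mathbb R^3$. Cerf's theorem joins it to the identity in $J(T)$.

**Step 5: return to PL maps.** We now have a path $f_t$ from $h$ to the identity in $J(T)$. Along it, the first and second derivatives are uniformly bounded, and the Jacobians are bounded away from zero.

Let $T_m$ be the $m$-th edgewise subdivision of $T$ [EG]. Its tetrahedra, when scaled by $m$, are translates of members of a finite set independent of $m$. Let $f_t^m$ agree with $f_t$ at the vertices of $T_m$ and be affine on its simplices. Taylor's formula gives $Df_t^m=Df_t+O(1/m)$ on each small tetrahedron, uniformly in $t$. For large $m$, all Jacobians of $f_t^m$ are therefore positive. Moreover $f_t^m$ fixes $\partial\Delta$, $f_0^m=h$ and $f_1^m=\mathrm{id}$.

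It remains to see that $f_t^m$ is a homeomorphism. Extended by the identity, it is a proper map of $\mathbb R^3$ of degree one with finite fibres. Its local degree at each point is positive, since it counts nearby preimages of a generic nearby value, all with positive sign, and such a value can be chosen to have a nearby preimage. The local degrees over each fibre sum to one, so each fibre is a single point. Thus $f_t^m$ is a path in $L(T_m)$. ∎

### 3.3. Generation by shears

For $n=1$, every PL homeomorphism is a shear. Let $n\in\{2,3\}$ and $\Delta=\Delta^n$.

First suppose $h$ fixes $\partial\Delta$ pointwise. By [BCH] or Proposition 3.1, it is joined to the identity in some $L(T)$. Since $L(T)$ is open in $(\mathbb R^n)^m$, one can pass from the identity to $h$ within $L(T)$ in finitely many steps, each changing the image of one vertex. If $f,f'\in L(T)$ differ at only one vertex, then $f'-f$ takes values in a line, so $f'f^{-1}$ is a shear. Thus $h$ is a product of shears fixing the boundary.

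Let $\Sigma$ be the group of homeomorphisms of $\partial\Delta$ that are restrictions of products of shears. It remains to show that $\Sigma$ contains every PL homeomorphism of $\partial\Delta$.

Let $F$ be a facet and $a$ the opposite vertex. A PL homeomorphism of $F$ fixing $\partial F$ is a product of shears of $F$ fixing $\partial F$. Their cones from $a$ are shears of $\Delta$ that fix the other facets. So $\Sigma$ contains all PL homeomorphisms supported in $F$.

Let $u$ be the vector from the barycentre of $F$ to $a$. Then
$$\Delta=\{x+yu: x\in F,\ 0\le y\le\tau(x)\},$$
where $\tau(x)$ is $n$ times the least barycentric coordinate of $x$ in $F$. The shear
$$x+yu\longmapsto x+(\tau(x)-y)u$$
exchanges $F$ with the union of the other facets. Conjugating by it shows that $\Sigma$ contains all PL homeomorphisms supported in $\partial\Delta\setminus F$.

As $F$ varies, these open sets cover $\partial\Delta$. By Lemma 3.2, $\Sigma$ contains all orientation-preserving PL homeomorphisms. Finally, the affine map exchanging two vertices of $\Delta$ is an orientation-reversing shear. This proves Theorem C. ∎

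## 4. Coherence for cuts of a ball

In this section we keep track only of top-dimensional pieces. Call a groupoid *thin* if there is at most one morphism from any object to any other.

Let $U\subset\mathbb R^n$ be a PL $n$-ball, $n\ge1$. A *dissection* of $U$ is a finite set of $n$-balls, called *pieces*, obtainable from $\{U\}$ by successive cuts. No condition is imposed on the boundaries of the walls. Let $\Pi(U)$ be the groupoid whose objects are the dissections and whose generators are the cuts of single pieces, with the following relations.

* **(D1)** Cuts of different pieces commute.
* **(D2)** Identify a piece with a convex polytope by any PL homeomorphism, and let $H_1\ne H_2$ be hyperplanes meeting its interior. Cut along $H_1$, and then cut along $H_2$ the one or two halves whose interiors it meets. This equals the same procedure with $H_1,H_2$ exchanged.

A PL homeomorphism $h\colon U\to U'$ induces an isomorphism $h_*\colon\Pi(U)\to\Pi(U')$. For a dissection $\{V_i\}$ of $U$, relation (D1) gives a functor $\prod_i\Pi(V_i)\to\Pi(U)$, which we denote by $\sqcup$.

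**Proposition 4.1.** *If shears generate the PL homeomorphism group of $\Delta^n$, then $\Pi(U)$ is thin for every PL $n$-ball $U\subset\mathbb R^n$.*

Call a dissection *convex* if its pieces are convex. A *straight cut* is a cut of one piece of a convex dissection along a hyperplane.

**Lemma 4.2.** *Any two convex dissections $D,D'$ of $U$ are joined by straight cuts and their inverses. All such paths give the same morphism $\kappa(D,D')\colon D\to D'$.*

*Proof.* For a finite set $\mathcal H$ of hyperplanes, let $D_{\mathcal H}$ be the result of cutting all pieces of $D$ along all members of $\mathcal H$. We claim that all sequences of straight cuts along members of $\mathcal H$ from $D$ to $D_{\mathcal H}$ give the same morphism $q_D$.

This is Newman's diamond argument. Induct on $|D_{\mathcal H}|-|D|$. Two different first cuts extend, by (D1) or (D2), to equal morphisms consisting of straight cuts along members of $\mathcal H$. Continue from their common endpoint to $D_{\mathcal H}$, and apply the induction hypothesis after each of the two first cuts. This proves the claim.

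Given finitely many convex dissections, let $\mathcal H$ contain all facet hyperplanes of their pieces. Then they all have the same $D_{\mathcal H}$, which proves the first assertion. A straight cut $\mu\colon D\to D'$ between two of them satisfies $q_{D'}\mu=q_D$. Apply this to the dissections occurring on two given paths from $D$ to $D'$. Both paths equal $q_{D'}^{-1}q_D$. ∎

In particular, $\kappa$ is compatible with composition and with $\sqcup$. If a PL homeomorphism $h$ is affine on each piece of both $D$ and $D'$, it takes the cuts in $q_D$ and $q_{D'}$ to straight cuts. Hence in that case
$$h_*\kappa(D,D')=\kappa(hD,hD').\tag{1}$$

**Lemma 4.3.** *Let $h$ be a shear of $\Delta=\Delta^n$. There is a sequence of straight cuts from $\{\Delta\}$ to a dissection on whose pieces $h$ is affine, such that $h$ takes this sequence to a sequence of straight cuts.*

*Proof.* Let $\pi\colon\mathbb R^n\to\mathbb R^{n-1}$ be the projection along the direction of the shear. Triangulate $\Delta$ so that $h$ is affine on simplices. Choose finitely many hyperplanes of $\mathbb R^{n-1}$ whose union contains the projection of the $(n-2)$-skeleton. Cut $\Delta$ along their preimages, obtaining convex columns. The map $h$ preserves every piece at every stage.

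Over the interior of the base of a column, the $(n-1)$-skeleton consists of the graphs of affine functions $a_0<a_1<\dots<a_m$. Here $a_0$ and $a_m$ are the bottom and top of the column. Cut along $a_1,\dots,a_{m-1}$. Each resulting piece lies in a simplex.

The map $h$ takes these graphs to graphs of affine functions over the same base, in the same or the reverse order. So the image cuts are straight too. ∎

*Proof of Proposition 4.1.* Let $V\subset\mathbb R^n$ be a PL $n$-ball and $\varphi\colon\Delta\to V$ a PL homeomorphism. Cutting along enough hyperplanes gives a convex dissection $D$ of $\Delta$ on whose pieces $\varphi$ is affine. In particular, $V$ has a convex dissection, namely $\varphi D$. For any convex dissection $E$ of $V$, define
$$s(\varphi,E)=\kappa(\varphi D,E)\circ\varphi_*\kappa(\{\Delta\},D)\colon\ \{V\}\to E.$$
By (1), this is independent of $D$.

We claim that it is also independent of $\varphi$. By hypothesis it suffices to compare $\varphi$ with $\varphi h$ for a shear $h$. Extend the sequence of Lemma 4.3 by further straight cuts to a dissection $D$ on whose pieces $\varphi h$ is also affine. Its image under $h$ is still straight, so
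$$h_*\kappa(\{\Delta\},D)=\kappa(\{\Delta\},hD).$$
Since $\varphi$ is affine on the pieces of $hD$, we get $s(\varphi h,E)=s(\varphi,E)$. We may therefore write $s(V,E)$.

Now let $\mu\colon\{V\}\to\{V_+,V_-\}$ be any cut. Fix a straight cut of $\Delta$ into two simplices $\Delta_\pm$. All cuts of $n$-balls are PL homeomorphic, so we can choose $\varphi$ with $\varphi(\Delta_\pm)=V_\pm$. By straight cuts, divide $\Delta_\pm$ into dissections $D_\pm$ on whose pieces $\varphi$ is affine. Compute $s(V,\cdot)$ with $\varphi$. Compute $s(V_\pm,\cdot)$ with $\varphi|_{\Delta_\pm}$, identifying $\Delta_\pm$ affinely with $\Delta$. The definitions give
$$s(V,\varphi D_+\cup\varphi D_-)=\bigl(s(V_+,\varphi D_+)\sqcup s(V_-,\varphi D_-)\bigr)\circ\mu.\tag{2}$$

Finally, fix a convex dissection $E$ of $U$. For any dissection $D=\{V_i\}$ of $U$, choose convex dissections $E_i$ of $V_i$ and put
$$s_D=\kappa\Bigl(\bigcup_iE_i,\ E\Bigr)\circ\bigsqcup_i s(V_i,E_i).$$
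This is independent of the $E_i$ by Lemma 4.2. By (2), every cut $\mu\colon D\to D'$ satisfies $s_{D'}\mu=s_D$. Hence every morphism from any $D$ to any $D'$ equals $s_{D'}^{-1}s_D$. ∎

## 5. Proof of Theorem B

### 5.1. The relations are complete

For a PLCW complex $K$, let $G(K)$ be the groupoid whose objects are the descendants of $K$, whose generators are the moves, and whose relations are (R1)–(R3).

**Proposition 5.1.** *If $\dim K\le3$, any two chains from $K$ to the same descendant are equal in $G(K)$.*

*Proof.* Induct on $n=\dim K$. For $n=0$ there are no moves. Let $n\geq1$, and call a move *low* if it cuts a cell of dimension less than $n$.

**Low moves.** A low move on a descendant $M$ is the same thing as a move on its skeleton $M^{n-1}$. Adding back the $n$-cells gives a functor $G(M^{n-1})\to G(K)$. By induction, two low chains with the same endpoints are equal in $G(K)$.

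Suppose descendants $M,M'$ have the same $n$-cells. Their $(n-1)$-skeleta decompose the same polyhedron, so Theorem A gives low chains $q\colon M\to N$ and $q'\colon M'\to N$. Put
$$\iota(M,M')=(q')^{-1}q.$$
Any two choices of $N$ have a common descendant by low chains, again by Theorem A. It follows that $\iota$ is well defined and that $\iota(M',M'')\,\iota(M,M')=\iota(M,M'')$. Every low move $M\to M'$ equals $\iota(M,M')$.

**Top-dimensional moves.** Fix characteristic maps $\varphi_1,\dots,\varphi_r$ for the $n$-cells of $K$, each with domain the cube $B^n$. The $n$-cells of a descendant $M$ pull back to an $r$-tuple $D(M)$ of dissections of $B^n$.

To see this, argue along a chain. Each $n$-cell has a characteristic map $\varphi_i|_V$ for a piece $V$. By uniqueness of characteristic maps, a move on this cell is given by a cut of $V$. The tuple $D(M)$ determines the $n$-cells of $M$ and is determined by them.

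Conversely, suppose we are given finitely many compact subpolyhedra of the boundaries of pieces of $D(M)$. We claim that a low chain makes them all cellular. Triangulate the disjoint union of these pieces, and $|K|$, so that the characteristic maps are simplicial and both the given subpolyhedra and $|M^{n-1}|$ are subcomplexes. By Theorem A, a low chain makes $M^{n-1}$ refine the induced triangulation of $|M^{n-1}|$. Every open cell of a pullback then lies in one open simplex, which proves the claim.

Consequently every cut can be realized by a move after a low chain. In particular, every object $D$ of $\Pi(B^n)^r$ equals $D(M_D)$ for some descendant $M_D$, which we fix.

**A functor $F\colon\Pi(B^n)^r\to G(K)$.** Put $F(D)=M_D$. For a cut $\mu\colon D\to D'$, choose a move $m\colon M\to M'$ realizing it, and put
$$F(\mu)=\iota(M',M_{D'})\circ m\circ\iota(M_D,M).$$

This does not depend on $M$. Any two choices of $M$ have a common descendant by low chains. The cut $\mu$ remains an allowed move throughout these chains, and it commutes with each of their moves by (R1).

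To check a relation, first make the boundaries of the two walls involved cellular by a low chain. Commutation of cuts of different pieces, in the same or in different factors, then follows from (R1). Relation (D2) follows from (R2) or (R3), since the extra move in (R3) cuts a wall and is therefore low. Thus $F$ is a functor.

Let $p\colon K\to L$ be a chain, and let $\bar p$ be the sequence of cuts given by its moves on $n$-cells. By construction,
$$p=\iota(M_{D(L)},L)\circ F(\bar p)\circ\iota(K,M_{D(K)}).$$
By Theorem C and Proposition 4.1, the groupoid $\Pi(B^n)^r$ is thin. So the right-hand side depends only on $K$ and $L$. ∎

Now take a loop $K_0,K_1,\dots,K_m=K_0$ in $\Gamma(\mathcal D)$. By Theorem A, there are chains $p_i\colon K_i\to T$ to a common descendant, with $p_m=p_0$. Each edge of the loop is a move $\mu\colon K_i\to K_j$ with $|i-j|=1$.

Proposition 5.1 gives $p_j\mu=p_i$ modulo instances of (R1)–(R3) among descendants of $K_i$. All these descendants belong to $\mathcal D$. Thus $\mu=p_j^{-1}p_i$ modulo the relations, and the product around the loop is trivial. This proves part 1.

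### 5.2. Length six suffices

Only (R3) has length greater than six. In that relation, $P$ is divided into four quadrants by half-walls $a,b,c,d$, in cyclic order. They meet along $z=P\cap H_1\cap H_2$. Write $ac$ for the wall $a\cup c$, and similarly for other unions. Name each move by its wall. Up to (R1), the two sides of (R3) are $(ac,z,b,d)$ and $(bd,z,a,c)$.

The bent wall $ab$ also defines a cut. It separates one quadrant from the union of the other three, which is a ball because it is a half of $P$ glued to a quadrant along a half-wall. The boundary of $ab$ is cellular. Consider the four chains
$$(ac,z,b,d),\qquad(ab,z,c,d),\qquad(ab,z,d,c),\qquad(bd,z,a,c).$$

The first two reach the same decomposition after three moves, so they differ by a cycle of length six. The same holds for the last two. The middle two differ by (R1). This proves part 2.

### 5.3. Shorter cycles do not suffice

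Every move increases the number of cells by two, so every cycle has even length. It suffices to construct an integer $1$-cochain on $\Gamma(\mathcal D)$ that vanishes on all cycles of length four but not on all cycles.

By Theorem A, $\mathcal D$ contains a triangulation. Choose a triangle in it and two line segments crossing at an interior point $v$ of the triangle. After moves on the edges of the triangle, the lines they span define an instance of (R3). Let $\gamma$ be the germ at $v$ of the first segment.

Define two functions with values in $\{0,1\}$. Put $\alpha(K)=1$ exactly when $v$ is not a vertex of $K$. Put $\beta(L)=1$ exactly when $v$ is a vertex of $L$ and the $1$-skeleton of $L$ has germ $\gamma$ at $v$. For a move, set
$$\omega(K\to L)=\alpha(K)\beta(L).$$
Thus $\omega=1$ exactly when the move cuts, at $v$, a $1$-cell whose germ there is $\gamma$. The sums of $\omega$ along the two sides of our instance of (R3) are $1$ and $0$.

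A cycle of length four has one of two forms.

*Two chains $K\to K_i\to L$, $i=1,2$.* Both sums are zero unless $v$ is a vertex of $L$ but not of $K$. In that case each chain creates $v$ exactly once. If $v$ lies in a $1$-cell of $K$, both chains cut a $1$-cell with the same germ at $v$. Otherwise both create $v$ at their second move, and both sums equal $\beta(L)$. So the sums always agree.

*Four moves $K_i\to L_j$, $i,j\in\{1,2\}$.* Up to sign, the sum around the cycle is
$$\bigl(\alpha(K_1)-\alpha(K_2)\bigr)\bigl(\beta(L_1)-\beta(L_2)\bigr).$$
Suppose the first factor is nonzero, say $v$ is a vertex of $K_2$ but not of $K_1$. Then $v$ is a vertex of both $L_j$, so both arise from $K_1$ by cutting a $1$-cell at $v$. Hence $L_1=L_2$, and the second factor vanishes.

Thus $\omega$ vanishes on every cycle of length four. This proves part 3 and completes the proof of Theorem B. ∎
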